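\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{M\"untz's theorem on Lipschitz graphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the plane graphs $\Gamma$ on which the exponentials $\e^{\lambda_nz}$ span a dense subspace of $C(\Gamma)$ whenever the $\lambda_n$ are distinct positive numbers with $\sum1/\lambda_n=\infty$. We prove that every Lipschitz graph has this property, with no smoothness assumption on the graph and no regularity assumption on the exponents.

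We also find how fast the slope may grow. The property holds for all graphs whose slope at distance $d$ from the right-hand endpoint is $O(\log^\sigma(1/d))$ if and only if $\sigma<1/2$. In particular, it fails, with integer exponents, for the graph of a function whose derivative is in $L^p$ for every finite $p$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In what follows, a \emph{graph} is a set
\[
\Gamma=\{x+\ii\varphi(x):a\le x\le b\}\,,
\]
where $a<b$ and $\varphi:[a,b]\to\R$ is continuous. A family of functions is \emph{complete} on $\Gamma$ if its linear span is uniformly dense in $C(\Gamma)$. We say that \emph{M\"untz's theorem holds on} $\Gamma$ if $\{\e^{\lambda_nz}\}$ is complete on $\Gamma$ for every sequence $(\lambda_n)$ of distinct positive numbers with $\sum1/\lambda_n=\infty$.

For a real interval this is the classical theorem of M\"untz and Sz\'asz; see \cite{LK}. The problem of deciding on which arcs it remains true goes back to Malliavin and Siddiqi \cite{MS}, Korevaar \cite{K73} and Leont'ev \cite{Le}, and is surveyed in \cite{K83}. Korevaar treated piecewise smooth graphs of slope less than $1$. The closest earlier work is that of Korevaar and Zeinstra \cite{KZ} and Zeinstra \cite{Z} on curves of bounded slope. As far as we know, their results need some further regularity of the curve, such as piecewise smoothness, and general Lipschitz graphs have not been treated. (We have not been able to re-examine these papers, and describe their hypotheses as we recall them. Our results on unbounded slopes lie outside their setting in any case.) We shall not discuss the companion problem of incompleteness when $\sum1/\lambda_n<\infty$, for which see \cite{GG}.

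We shall settle the problem for Lipschitz graphs, and then find the critical order of growth for the slope. For $\sigma\ge0$, say that $\Gamma$ has \emph{slope of logarithmic order $\sigma$} if $\varphi$ is Lipschitz on $[a,b-d]$ with constant $O(\log^\sigma(1/d))$ as $d\to0+$. The case $\sigma=0$ is that of Lipschitz graphs.

\begin{theorem}\label{main}
{\rm(i)} M\"untz's theorem holds on every graph with slope of logarithmic order $\sigma<1/2$, and in particular on every Lipschitz graph.

{\rm(ii)} There are a graph $\Gamma$ with slope of logarithmic order $1/2$ and a set $\Lambda$ of positive integers such that $\sum_{\lambda\in\Lambda}1/\lambda=\infty$, and yet $\{\e^{\lambda z}:\lambda\in\Lambda\}$ is not complete on $\Gamma$.
\end{theorem}

To prove (i), we shall show that $n$ zeros in $[T,2T]$ of the Laplace transform of a measure make a further piece of the measure, of length proportional to $n/T$, negligible at frequencies well below $T$. This is an overconvergence phenomenon of Ostrowski's type, and the way in which the steps are added is in the spirit of Bang's proof of the Denjoy--Carleman theorem \cite{Bang}. To cross a curve which has no smoothness, we adapt the iteration used by De Silva and Savin \cite{DS} to prove the boundary Harnack principle.

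For slope $M$, our constant of proportionality is $\exp(-M^{2+o(1)})$. The construction for (ii) exhibits a loss of $\exp(-cM^2)$, and this accounts for the exponent $1/2$.

\section{Preliminary notation and results}
\noindent
The uniform norm of a function $f$ on a set $X$ is denoted by $|f|_X$. Measures are complex Borel measures with compact support, and $\|\mu\|$ is the total variation of $\mu$. Zeros are counted with multiplicity.

Let $\Gamma$ be the graph of $\varphi$. We write $\gamma(x)=x+\ii\varphi(x)$, and we extend $\varphi$ to be constant on $(-\infty,a]$. We use Walsh's theorem \cite{W}: \emph{the polynomials in $z$ are uniformly dense in $C(J)$ for each Jordan arc $J$.}

\begin{definition}
The \emph{Laplace transform} of a measure $\mu$ is the entire function $\widehat\mu(z)=\int\e^{z\zeta}\dd\mu(\zeta)$. For a measure $\mu$ on $\Gamma$ and $x\in[a,b]$, the \emph{tail} of $\widehat\mu$ at $x$ is
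\[
F_x(z)=\int_{\Re\zeta>x}\e^{z(\zeta-\gamma(x))}\dd\mu(\zeta)\,,
\]
and we set $A(x,R)=\max\{|F_x(z)|:|z|\le R\}$.
\end{definition}

\begin{lemma}\label{polygrowth}
Suppose that $A(x,R)=O(R^m)$ as $R\to\infty$, for some $m$. Then $\mu$ vanishes on $\{\Re\zeta>x\}$.
\end{lemma}

\begin{proof}
The function $F_x$ is a polynomial. It tends to $0$ along the negative real axis, by dominated convergence, and so $F_x=0$. Thus the restriction of $\mu$ to $\{\Re\zeta>x\}$ annihilates all polynomials, and Walsh's theorem applies.
\end{proof}

\section{A local estimate}
\noindent
In this section $M\ge2000$, and
\[
\beta=42M\,,\qquad K=M^{4\beta}\,,\qquad B(r)=\{x+\ii y:|x|\le r,\ |y|\le12Mr\}\,.
\]
The next lemma carries the smallness of a function from the top and bottom of a rectangle down to a Lipschitz graph.

\begin{lemma}\label{local}
Let $r>0$ and $s\ge1$, and let $\varphi$ be $M$-Lipschitz on $[-r,r]$, with $\varphi(0)=0$. Let $E$ be analytic on a neighbourhood of $B(r)$, and let $\Psi$ be analytic at the points of $B(r)$ off the graph of $\varphi$. Suppose that:
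\begin{enumerate}
\item[(a)] $|E|\le\e^s$ on $B(r)$;
\item[(b)] $|\Psi|\le\e^{-Ks}$ on the horizontal sides of $B(r)$;
\item[(c)] $|\Psi+E|\le1$ at the points of $B(r)$ with $|y-\varphi(x)|\ge r/(2sM^2)$.
\end{enumerate}
Let $0<u\le1$ and $w=\pm12Mru\,\ii$. Then either $|\Psi(w)|\le\exp(-su^{2\beta})$, or else $su^{2\beta}<1$ and $|E(w)|\le6$.
\end{lemma}

\begin{proof}
Set $r_k=4^{-k}r$ and $s_k=16^{-\beta k}s$. Let $(H_k)$ be the statement that $|E|\le2\e^{s_k}$ on $B(r_k)$ and $|\Psi|\le\e^{-Ks_k}$ on the horizontal sides of $B(r_k)$. Then $(H_0)$ holds. We \emph{claim} that $(H_k)$ implies $(H_{k+1})$ whenever $s_k\ge1$.

In this case $r_k\ge r/s$. Hence (c) applies at the points of $B(r_k)$ with $|y-\varphi(x)|\ge r_k/(2M^2)$, and there $|\Psi|\le1+2\e^{s_k}\le\e^{2s_k}$.

Take $z=x+\ii y\in B(r_k)$ with $|x|\le r_k/2$ and $t:=|y-\varphi(x)|\ge r_k/M^2$. By symmetry, suppose that $z$ is above the graph. Let $\Delta$ be the triangle with lowest vertex $v=z-\ii t/2$, with two sides of slopes $\pm26M$, and with its third side on the top of $B(r_k)$. Its height is at most $13Mr_k$, and so $\Delta\subseteq B(r_k)$. Each of its points is at least $t/2$ above the graph.

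The angle at $v$ is $\pi/\beta_0$, where $\beta_0\le\beta$. The harmonic function $\Re\,(-\ii(\zeta-v))^{\beta_0}$ vanishes on the sloping sides of $\Delta$, is at most $(14Mr_k)^{\beta_0}$ on $\Delta$, and equals $(t/2)^{\beta_0}$ at $z$. By the maximum principle,
\begin{equation}\label{cone}
\log|\Psi(z)|\le2s_k-Ks_k\Bigl(\frac{t}{28Mr_k}\Bigr)^{\beta}\le-s_k\,,
\end{equation}
where the last inequality holds because $K(28M^3)^{-\beta}\ge3$. On the horizontal sides of $B(r_{k+1})$ we have $t\ge2Mr_k$, and so there
\[
\log|\Psi|\le2s_k-14^{-\beta}Ks_k\le-Ks_{k+1}\,.
\]

Now consider the subharmonic function $V=\log^+(|E|/2)$ on the rectangle $B(r_k)\cap\{|x|\le r_k/2\}$. It is at most $s_k$. By (c) and \eqref{cone}, it vanishes outside the strip $|y-\varphi(x)|<r_k/M^2$. This strip occupies at most the fraction $1/\pi$ of any disc of radius $4r_k/M^2$. Thus moving each side of the rectangle inwards by $4r_k/M^2$ divides the maximum of $V$ by at least $\e$. After $\lfloor M^2/16\rfloor$ such moves the rectangle still contains $B(r_{k+1})$, and $\lfloor M^2/16\rfloor\ge\beta\log16$. So $V\le s_{k+1}$ on $B(r_{k+1})$, and the claim is proved.

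Finally, choose $k$ with $4^{-k-1}<u\le4^{-k}$, so that $w\in B(r_k)$ and $su^{2\beta}\le s_k$. If $s_k\ge1$, then \eqref{cone} gives the first alternative. Otherwise let $l\le k$ be the first index with $s_l<1$. Then $(H_l)$ holds, and $|E(w)|\le2\e<6$.
\end{proof}

\section{Tails of the Laplace transform}
\noindent
In this section $\Gamma$ is a graph of diameter at most $1$, and $\mu$ is a measure on $\Gamma$ with $\|\mu\|\le1$. We show that a group of zeros of $\widehat\mu$ allows an estimate for a tail to be moved to the left.

\begin{proposition}\label{step}
There is an absolute constant $M_0$ with the following property. Let $M\ge M_0$ be an integer, set $L=\exp(M^2\log^2M)$, and let $T^{-3/4}\le h\le1/L$ and $a\le x<x+h\le b$. Suppose that:
\begin{enumerate}
\item[(a)] $\varphi$ is $M$-Lipschitz on $(-\infty,x+h]$;
\item[(b)] $\widehat\mu$ has at least $L^2hT$ zeros in $[T,2T]$;
\item[(c)] $A(x+h,L^3T)\le\e^{hT}$.
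\end{enumerate}
Then
\begin{equation}\label{stepbound}
A(x,R)\le R^{1100M}\exp\bigl(12MhR\,(R/T)^{1/(84M)}\bigr)\quad(2\le R\le T)\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $T\ge L$, $1/h\le T$ and $hT\ge T^{1/4}$. We use these facts, and the size of $M_0$, to absorb fixed powers of $M$ and $T$ into exponentials. By translation, we may suppose that $\gamma(x+h)=0$. Then $\zeta_0:=\gamma(x)=-h+\ii y_0$, where $|y_0|\le Mh$.

\smallskip
\emph{Step 1: replacing the tail.}
Let $\nu$ be the restriction of $\mu$ to $\{\Re\zeta\le0\}$. It is supported in the sector $S=\{|\Im\zeta|\le-M\Re\zeta\}$, and $\widehat\mu=\widehat\nu+F$, where $F=F_{x+h}$. Write $F(z)=\sum p_kz^k$, so that $|p_k|\le\e^{hT}(L^3T)^{-k}$ by (c). Set $N=\lceil LhT\rceil$ and $p(z)=\sum_{k<N}p_kz^k$. Then
\begin{equation}\label{taylor}
|F(z)-p(z)|\le2\e^{hT}(3/L^3)^N\le\e^{-N}\quad(|z|\le3T)\,.
\end{equation}
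The polynomial $p$ is the Laplace transform of the measure
\[
\dd\nu'(\zeta)=\frac1{2\pi\ii}\sum_{k<N}k!\,p_k\,\zeta^{-k-1}\dd\zeta
\]
on the circle $|\zeta|=h/L$, and $\|\nu'\|\le\e^{hT}\sum_k(N/(L^2hT))^k\le2\e^{hT}$. Set $\omega=\nu+\nu'$. Then $\widehat\omega=\widehat\mu-(F-p)$, and
\begin{equation}\label{mass}
\int|\e^{t\zeta}|\dd|\omega|(\zeta)\le\e^{3hT/2}\quad(0\le t\le2T)\,.
\end{equation}

\smallskip
\emph{Step 2: using the zeros.}
By (b), some interval $I=[\tau,\tau+T/(100M)]$ in $[T,2T]$ contains at least $2N$ zeros of $\widehat\mu$. On the disc $|z-\tau|\le T/(10M)$ we have $\Re(z\zeta)\le0$ for $\zeta\in S$, and so $|\widehat\mu|\le1+\e^{hT}\le\e^N$ there. Each Blaschke factor of this disc with its zero in $I$ has modulus less than $1/\e$ on $I$. Hence $|\widehat\mu|_I\le\e^{-N}$, and $|\widehat\omega|_I\le2\e^{-N}$ by \eqref{taylor}.

Off the support of $\omega$, define
\[
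C(w)=\int\frac{\e^{\tau\zeta}}{w-\zeta}\dd\omega(\zeta)\,,\qquad\Psi(w)=\e^{-\tau w}C(w)\,.
\]
Set $\delta=200MLh$. For real $w\ge\delta$, we have $C(w)=\int_0^\infty\widehat\omega(\tau+t)\e^{-tw}\dd t$, and $|\widehat\omega(\tau+t)|\le\e^{3hT/2+tw/2}$ by \eqref{mass}. Splitting the integral at $T/(100M)$ gives
\begin{equation}\label{ray}
|C(w)|\le\frac2w\bigl(\e^{-N}+\e^{3hT/2-LhT}\bigr)\le\e^{-LhT/2}\quad(w\ge\delta)\,.
\end{equation}

\smallskip
\emph{Step 3: an estimate at distance about $h$.}
Set $\alpha=\arctan(1/M)$ and $\kappa=\pi/(\pi+2\alpha)$, so that $1-\kappa\ge1/(2M)$. The sector
\[
D=\C\setminus(S+h)=\{|\arg(w-h)|<\pi/2+\alpha\}
\]
is at distance at least $h/3$ from the support of $\omega$, and so $|C|_D\le\e^{2hT}$. The map $z=((w-h)/\delta)^\kappa$ takes $D$ onto the right half-plane. The harmonic measure of $[1,\infty)$ in this half-plane is $(2/\pi)\Re\arcsin z$, which is at least $(\Re z)/3$ when $|z|\le1$. By \eqref{ray} and the two-constants theorem,
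\begin{equation}\label{two}
\log|C(w)|\le2hT-\tfrac16LhT\,\Re z\quad(w\in D,\ |w-h|\le\delta)\,.
\end{equation}

Let $\Sigma$ be the union of the top, bottom and right-hand sides of the rectangle
\[
-3h/2\le\Re w\le2h\,,\qquad|\Im w-y_0|\le6Mh\,.
\]
On $\Sigma$ we have $h\le|w-h|\le\delta$ and $|\arg(w-h)|\le\pi/2+\arctan(1/(2M))$. It follows that
\[
\Re z\ge\frac{|z|}{4M}\ge\frac{L^{-\kappa}}{800M^2}\,.
\]
Now $L^{1-\kappa}\ge\exp(\frac12M\log^2M)$, whereas $K=\exp(168M\log M)$. Also $|\e^{-\tau w}|\le\e^{3hT}$ on $\Sigma$. Thus, for large $M_0$, \eqref{two} gives
\begin{equation}\label{sigma}
|\Psi|_\Sigma\le\e^{-6KhT}\,.
\end{equation}

\smallskip
\emph{Step 4: crossing the graph.}
Set
\[
E(w)=\int\frac{\dd\nu(\zeta)}{w-\zeta}-\Psi(w)=\int_0^\tau\widehat\omega(t)\e^{-tw}\dd t-\int\frac{\dd\nu'(\zeta)}{w-\zeta}\,.
\]
The second formula shows that $E$ is analytic on a neighbourhood of $\zeta_0+B(h/2)$, and, with \eqref{mass}, that $|E|\le\e^{6hT}$ on this rectangle. At a point of the rectangle at vertical distance $t$ from the graph, we have $|\Psi+E|\le2M/t$. This is at most $T^2$ when $t\ge1/(24M^2T)$.

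We may therefore apply Lemma \ref{local}, centred at $\zeta_0$, to $\Psi/T^2$ and $E/T^2$, with $r=h/2$ and $s=6hT$. In the second alternative of that lemma, $|\Psi|\le6T^2+1/(3hu)$. So in both cases
\begin{equation}\label{cross}
|\Psi(\zeta_0\pm6Mhu\,\ii)|\le\frac{20T^2}{u}\exp(-6hTu^{2\beta})\quad(0<u\le1)\,.
\end{equation}

\smallskip
\emph{Step 5: the new tail.}
Set
\[
G(z)=\int_{\Re\zeta>-h}\e^{z(\zeta-\zeta_0)}\dd\omega(\zeta)=F_x(z)-\e^{-z\zeta_0}(F(z)-p(z))\,.
\]
By \eqref{taylor}, $|G-F_x|\le\e^{2MhT-N}\le1$ for $|z|\le T$. In particular, $|G|\le\e+1<4$ on the unit disc.

Let $\Pi$ be the rectangle $-h\le\Re w\le2h$, $|\Im w-y_0|\le6Mh$, and set $m=24\beta+1$. The support of $\omega$ meets $\partial\Pi$ at most at $\zeta_0$, and $|w-\zeta_0|/|w-\zeta|$ is bounded for $w\in\partial\Pi\setminus\{\zeta_0\}$ and $\zeta$ in that support. By Fubini's theorem and Cauchy's formula,
\[
G^{(m)}(z)=\frac1{2\pi\ii}\int_{\partial\Pi}(w-\zeta_0)^m\e^{z(w-\zeta_0)}\Psi(w)\dd w\,.
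\]

Let $|z|\le R\le T$. On $\partial\Pi$ we have $|w-\zeta_0|\le7Mh\le1$. By \eqref{sigma}, the three sides contained in $\Sigma$ contribute at most $1$. By \eqref{cross}, the left-hand side contributes at most
\[
7T^2\,\sup_{0<u\le1}\bigl(u^{24\beta}\e^{-3hTu^{2\beta}}\bigr)\,\sup_{0<u\le1}\exp(6MhRu-3hTu^{2\beta})\,.
\]
The first supremum is at most $12!\,(3hT)^{-12}\le1000\,T^{-3}$. In the second, the exponent is positive only if $u^{2\beta}\le2MR/T$, and then $u\le2(R/T)^{1/(2\beta)}$. So the second supremum is at most
\[
X:=\exp\bigl(12MhR\,(R/T)^{1/(2\beta)}\bigr)\,.
\]
Thus $|G^{(m)}(z)|\le2X$. The Taylor coefficients of $G$ at $0$ have modulus at most $4$. For $R\ge2$, Taylor's formula now gives
\[
A(x,R)\le1+4R^m+2R^mX\le R^{m+3}X\,,
\]
and \eqref{stepbound} follows.
\end{proof}

\section{Sufficient conditions for completeness}
\noindent
We now combine the steps given by Proposition \ref{step}. The zeros may be very unevenly distributed, and so the groups of zeros must be selected with some care.

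\begin{theorem}\label{zeros}
Let $\Gamma$ have slope of logarithmic order $\sigma<1/2$, and let $\mu$ be a non-zero measure on $\Gamma$. Then the zeros $\lambda$ of $\widehat\mu$ in $[1,\infty)$ satisfy $\sum1/\lambda<\infty$.
\end{theorem}

\begin{proof}
By Walsh's theorem, $\widehat\mu\neq0$. Assume that the series diverges. Then $\mu$ is not a point mass. By shortening $\Gamma$ and rescaling, we may suppose that $\gamma(b)$ is in the support of $\mu$, that $\Gamma$ has diameter at most $1$, and that $\|\mu\|\le1$.

Let $n_j$ be the number of zeros in $[2^j,2^{j+1})$. Set $\delta_j=\min\{1,2^{-j}n_j\}$ if $n_j\ge2^{j/2}$, and set $\delta_j=0$ otherwise. Then $\sum_j\delta_j=\infty$.

Fix $\sigma'\in(\sigma,1/2)$. For small $d>0$, set $M(d)=\lceil\log^{\sigma'}(1/d)\rceil$, and let $L(d)$ be the corresponding value of $L$. Since $2\sigma'<1$, we have $\log L(d)=o(\log(1/d))$. We may thus fix $d_1\in(0,b-a)$ so small that, for all $d\le d_1$:
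\begin{itemize}
\item $\varphi$ is $M(d)$-Lipschitz on $(-\infty,b-d^2]$;
\item $\gamma([b-d^2,b])$ has diameter at most $d^{3/2}$;
\item $L(d)^{20}\le1/d$ and $M(d/2)\le2M(d)$;
\item $M(d)$ is at least $M_0$, and is large enough for the numerical inequalities below.
\end{itemize}

\smallskip
\emph{The selection.}
Let $i_1$ be any integer with $2^{-3i_1/4}\le d_1/2$. Given $d_r$ and $i_r$, where $r\ge1$, set $M_r=M(d_r)$, $L_r=L(d_r)$ and $D_r=M_r^5$. Choose $j_r\ge i_r$ to maximize $\delta_j2^{-j/D_r}$ over $j\ge i_r$, and set $T_r=2^{j_r}$. Note that $\delta_{j_r}>0$.

If $\delta_{j_r}\ge L_r^2d_r$, set $h_r=d_r-d_r^2$ and stop. Otherwise set
\[
h_r=\frac{\delta_{j_r}}{2L_r^2}<\frac{d_r}2\,,\qquad d_{r+1}=d_r-h_r\,,\qquad i_{r+1}=j_r+D_r\,,
\]
and continue. In the latter case, the choice of $j_r$ gives
\[
\sum_{i_r\le j<i_{r+1}}\delta_j\le3D_r\delta_{j_r}=6D_rL_r^2h_r\le d_r^{-1/2}(d_r-d_{r+1})\,.
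\]
The sum over $r$ of the right-hand sides is at most $2d_1^{1/2}$. Since $\sum\delta_j=\infty$, the process stops, say at $r=q$.

We shall apply Proposition \ref{step} with $x=b-d_r$ and with the parameters $M_r,h_r,T_r$. Conditions (a) and (b) and the inequality $h_r\le1/L_r$ hold by construction. For $r<q$ we have
\[
T_r^{-1/2}\le\delta_{j_r}<L_r^2d_r\le d_r^{1/2}\,,
\]
and so $d_r>1/T_r$. Hence $2L_r^2\le T_r^{1/4}$, and $h_r\ge T_r^{-3/4}$. Also $h_q\ge d_q/2\ge T_q^{-3/4}$: for $q=1$ this is the choice of $i_1$, and for $q>1$ it holds because $d_q\ge h_{q-1}$ and $T_q\ge4T_{q-1}$.

\smallskip
\emph{Verification of condition {\rm(c)}.}
We use downward induction on $r$. For $r=q$ we have
\[
A(b-d_q^2,L_q^3T_q)\le\exp(L_q^3T_qd_q^{3/2})\le\e^{h_qT_q}\,.
\]
Now let $r<q$, and suppose that (c), and hence \eqref{stepbound}, holds at stage $r+1$. We omit the subscript $r$, and use primes for stage $r+1$. Set $g=j'-j\ge D$ and $R=L^3T$. Then $R/T'=L^32^{-g}\le1$ and $M\le M'\le2M$. By the choice of $j$,
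\[
h'\le\delta_{j'}/L^2\le2^{g/D}\delta_j/L^2=2^{1+g/D}h\,.
\]
Therefore
\begin{align*}
12M'h'R\,(R/T')^{1/(84M')}&\le48ML^4\,2^{g/D-g/(168M)}\,hT\\
&\le48ML^4\,2^{-M^4/200}\,hT\le hT/2\,.
\end{align*}
Since $d>1/T$, we have $R\le T^2$ and $M\le\log T$, and so $1100M'\log R\le T^{1/4}/2\le hT/2$. Thus \eqref{stepbound} gives $A(b-d',L^3T)\le\e^{hT}$, which is (c) at stage $r$.

\smallskip
At $r=1$ we obtain
\[
A(b-d_1,R)\le R^{1100M_1}\exp\bigl(12M_1R\,(R/T_1)^{1/(84M_1)}\bigr)\quad(2\le R\le T_1)\,.
\]
Here $T_1\ge2^{i_1}$, while $d_1$ and $M_1$ do not depend on $i_1$. Letting $i_1\to\infty$, we see that $A(b-d_1,R)\le R^{1100M_1}$ for all $R\ge2$. By Lemma \ref{polygrowth}, $\mu$ vanishes near $\gamma(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Let $\mu$ be a non-zero measure on $\Gamma$ with $\widehat\mu(\lambda_n)=0$ for all $n$. Since $\widehat\mu$ is a non-zero entire function, only finitely many $\lambda_n$ are less than $1$. By Theorem \ref{zeros}, $\sum1/\lambda_n<\infty$. The result now follows from the Hahn--Banach theorem.
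\end{proof}

The exponential map gives the corresponding statement for powers.

\begin{corollary}
Let $J=\{r\e^{\ii\theta(r)}:r_0\le r\le r_1\}$, where $0<r_0<r_1$ and $\theta$ is a real Lipschitz function. Let $(p_n)$ be a sequence of distinct positive integers with $\sum1/p_n=\infty$. Then the powers $z^{p_n}$ span a dense subspace of $C(J)$.\qed
\end{corollary}

\section{A graph on which M\"untz's theorem fails}
\noindent
Our example is assembled from small copies of the following polygonal graphs.

A \emph{tooth} of height $H$ on $[u,v]$ is the piecewise linear function with values $0$, $H$, $-H$, $0$ at $u$, $(3u+v)/4$, $(u+3v)/4$, $v$, respectively. The middle segment of its graph is its \emph{wall}.

Let $M$ be a large integer, and set
\[
m=\lfloor M^2/1000\rfloor\,,\qquad\rho=3^{-m}\,.
\]
We define intervals of generation $k$, each of length $3^{-k}$, for $-3\le k\le m$, starting from $[0,27]$. An interval of generation $k<m$ carries a tooth of height $3M\cdot3^{-k}$ on its first third, and its other two thirds are intervals of generation $k+1$. An interval of generation $m$ carries a tooth of height $3M\rho$ on the whole interval. This defines a $36M$-Lipschitz function $\varphi_M$ on $[0,27]$.

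The right-hand endpoints of the intervals of generation $m-1$ are the \emph{marked points}. There are $2^{m+2}$ of them, and the last is $27$. They are at distance at least $3\rho$ from each other and from $0$, and $\varphi_M$ vanishes at each of them.

\begin{lemma}\label{shield}
For each sufficiently large $M$, there exists $c_M>0$ with the following property. Translate the graph of $\varphi_M$ horizontally so that a given marked point is at $\rho$. Let $\psi$ be subharmonic on $\C$. Suppose that $\psi\le0$ on the part of the graph in $\{\Re w\le\rho\}$, and that
\[
\psi(w)\le\Re w+1/M\quad(|w|\le3M)\,.
\]
Then $\psi\le-c_M$ on $[-1,-\rho]$.
\end{lemma}

\begin{proof}
Set $\alpha=\arctan(2/M)$ and $\eta=8M\e^{-M/54}$, and set
\[
\kappa=\frac{\pi}{\pi+4\alpha}\,,\qquad\kappa'=\frac{\pi}{\pi-2\alpha}\,,
\]
so that $\kappa'-\kappa\le3\alpha$. Let $S=\{|w|\le1:|\Im w|\le-\frac12M\Re w\}$, a sector of half-angle $\pi/2-\alpha$. Let $N$ be the least number $N\ge2$ such that
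\begin{equation}\label{N}
\psi(w)\le N(|w|+\rho)^\kappa
\end{equation}
for $|w|\le1$. By hypothesis, \eqref{N} also holds when $1\le|w|\le3M$ and $\Re w\le\rho$.

We first \emph{claim} that
\begin{equation}\label{S}
\psi(w)\le\eta N(|w|+\rho)^\kappa\quad(w\in S)\,.
\end{equation}
Let $I_k$ be the interval of generation $k$ which contains $I_m=[0,\rho]$. Take $w\in S$, set $s=\rho-\Re w$, and choose $k$ with $s/3<3^{-k}\le s$, so that $0\le k\le m$. The tooth of $I_k$ lies over $[\Re w,\rho]$. The tooth of $I_{k-3}$ lies over $[\rho-27s,\Re w]$, because it is separated from $\rho$ by the first third of $I_{k-2}$, whose length exceeds $s$. Both teeth have height greater than $Ms$.

The two walls and the lines $y=\pm Ms$ therefore bound a trapezium containing $w$, and $|\Im w|\le Ms/2$. We have $\psi\le0$ on the walls. By \eqref{N}, $\psi\le2MNs^\kappa$ on the horizontal sides. The harmonic function
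\[
2\cos\Bigl(\frac{x-\rho}{27s}\Bigr)\,\frac{\cosh(y/(27s))}{\cosh(M/27)}
\]
is positive on the trapezium, at least $1$ on its horizontal sides, and at most $4\e^{-M/54}$ at $w$. This proves \eqref{S}.

On the rest of the unit disc, $\Re w^\kappa\ge\alpha|w|^\kappa/2$. Also $\psi\le2$ on the unit circle. By \eqref{S} and the maximum principle,
\[
\psi(w)\le\frac2\alpha(2+\eta N)\Re w^\kappa+\eta N\rho^\kappa\quad(|w|\le1,\ w\notin S)\,.
\]
Hence $N\le(4+3\eta N)/\alpha$. For large $M$, this gives $N\le8/\alpha$.

On the circular part of $\partial S$ we have $\psi\le-\sin\alpha+1/M\le-\alpha/4$. On its straight sides, $\Re(-w)^{\kappa'}=0$. Throughout $S$, $\Re(-w)^\kappa\ge\alpha|w|^\kappa/2$. A further use of \eqref{S} and the maximum principle gives
\[
\psi(w)\le\eta N\Bigl(\rho^\kappa+\frac2\alpha\Re(-w)^\kappa\Bigr)-\frac\alpha4\Re(-w)^{\kappa'}\quad(w\in S)\,.
\]
In particular,
\[
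\psi(-r)\le r^\kappa\Bigl(\frac{24\eta}{\alpha^2}-\frac\alpha4\rho^{3\alpha}\Bigr)\quad(\rho\le r\le1)\,.
\]
Since $\rho^{3\alpha}\ge\e^{-M/100}$, the bracket is negative for large $M$, and the result follows.
\end{proof}

We also need a standard estimate for polynomials.

\begin{lemma}\label{growth}
Let $Y$ be a continuum of diameter at least $d>0$ in the disc $|z|\le\e$, and let $p$ be a polynomial of degree at most $n$. Then $|p(z)|\le(30/d)^n|p|_Y$ for $|z|\le\e$.
\end{lemma}

\begin{proof}
We may suppose that $n\ge1$. Choose $z_0,\dots,z_n\in Y$ with $|z_j-z_0|=jd/n$, so that $|z_j-z_k|\ge|j-k|d/n$. By Lagrange's interpolation formula,
\[
|p(z)|\le|p|_Y\Bigl(\frac{2\e n}{d}\Bigr)^n\sum_{j=0}^n\frac1{j!\,(n-j)!}\le|p|_Y\Bigl(\frac{4\e^2}{d}\Bigr)^n\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Fix a large integer $M_*$. For $M\ge M_*$, set $s_M=\e^M2^{-m}$, where $m=\lfloor M^2/1000\rfloor$; then $s_{M+1}\le s_M/2$. Dilate the graph of $\varphi_M$ by the factor $s_M$, and place these copies end to end along the real axis, in order of increasing $M$, starting at $0$. Adjoin the limit point $b=27\sum s_M$. We obtain a graph $\Gamma$ over $[0,b]$, and $\Gamma$ lies in $\{|w|\le1/2\}$ when $M_*$ is large.

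On the $M$th copy the slope is at most $36M$, and $b-x\le54s_M\le\exp(-M^2/2000)$. Thus $\Gamma$ has slope of logarithmic order $1/2$.

Let $t_1<t_2<\cdots$ be the marked points of all the copies, and let $\Gamma_i$ be the part of $\Gamma$ over $[0,t_i]$. When $t_i$ is a marked point of the $M$th copy, set $\delta_i=2^{-m}$. Each copy contributes $4$ to $\sum\delta_i$, and so this series diverges. For a positive integer $T$, let $W_i(T)$ be the span of the functions $\e^{kw}$, where $k$ is an integer and $T\le k\le(1+\delta_i)T$.

We \emph{claim} that, for each $i\ge2$, there exists $\varepsilon_i>0$ such that, for all $T$,
\begin{equation}\label{small}
|P|_{[0,t_{i-1}]}\le\e^{-\varepsilon_iT}|P|_{\Gamma_i}\quad(P\in W_i(T))\,.
\end{equation}
Suppose that $|P|_{\Gamma_i}=1$, and write $P(w)=\e^{Tw}p(\e^w)$, where $\deg p\le\delta_iT$. Set $x_0=t_i-s_M\rho$. On the tooth over $[x_0,t_i]$ we have $|p(\e^w)|\le\e^{-Tx_0}$, and the image of this tooth under the exponential map has diameter at least $s_M\rho$. By Lemma \ref{growth}, the function
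\[
\psi(w)=\frac1{Ts_M}\log|P(x_0+s_Mw)|
\]
satisfies
\[
\psi(w)\le\Re w+\e^{-M}\log\frac{30}{s_M\rho}\le\Re w+\frac1M
\]
whenever $|x_0+s_Mw|\le1$, and in particular for $|w|\le3M$. Lemma \ref{shield} gives $\psi\le-c_M$ on $[-1,-\rho]$, and the last display gives $\psi\le-1/2$ on $[-x_0/s_M,-1]$. Since $t_{i-1}\le x_0-s_M\rho$, this proves \eqref{small}.

Next, let $V$ be a finite-dimensional space of entire functions, and let $i\ge2$. We \emph{claim} that, for all sufficiently large $T$,
\begin{equation}\label{peel}
|Q|_{\Gamma_{i-1}}\le(1+2^{-i})\,|Q+P|_{\Gamma_i}\quad(Q\in V,\ P\in W_i(T))\,.
\end{equation}
If not, then along a sequence $T\to\infty$ there are $Q_T\in V$ and $P_T\in W_i(T)$ with $|Q_T|_{\Gamma_{i-1}}=1$ and $|Q_T+P_T|_{\Gamma_i}<\theta:=(1+2^{-i})^{-1}$. We may suppose that $Q_T\to Q$ in $V$, where $|Q|_{\Gamma_{i-1}}=1$. The norms $|P_T|_{\Gamma_i}$ are then bounded. For each polynomial $g$, Cauchy's theorem and \eqref{small} give
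\[
\int_{\Gamma_{i-1}}P_T\,g\dd w=\int_0^{t_{i-1}}P_T\,g\dd x\to0\,.
\]
Hence
\[
\Bigl|\int_{\Gamma_{i-1}}Qg\dd w\Bigr|\le\theta\int_{\Gamma_{i-1}}|g|\,|{\rm d}w|\,.
\]
By Walsh's theorem, the polynomials are dense in $L^1(\Gamma_{i-1},|{\rm d}w|)$. So $|Q|_{\Gamma_{i-1}}\le\theta<1$, a contradiction. This proves \eqref{peel}.

Now let $V_1$ be the space of constant functions. For $i\ge2$, choose $T_i$ greater than all the exponents used so far, and so large that \eqref{peel} holds with $V=V_{i-1}$. Set $V_i=V_{i-1}+W_i(T_i)$. Let $\Lambda$ be the set of integers in $\bigcup_{i\ge2}[T_i,(1+\delta_i)T_i]$. Then
\[
\sum_{\lambda\in\Lambda}\frac1\lambda\ge\sum_{i\ge2}\frac{\delta_i}2=\infty\,.
\]
For each $P$ in the span of $\{\e^{\lambda w}:\lambda\in\Lambda\}$, repeated use of \eqref{peel} gives
\[
1\le\prod_{i\ge2}(1+2^{-i})\,|1-P|_\Gamma\le2\,|1-P|_\Gamma\,.
\]
Thus these exponentials are not complete on $\Gamma$.
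\end{proof}

The function $\varphi$ just constructed is absolutely continuous, and $\exp(c|\varphi'|^2)$ is integrable for some $c>0$. Together with Theorem \ref{main}(i), this gives the following result.

\begin{corollary}
Let $1\le p\le\infty$. Then M\"untz's theorem holds on the graph of every real function in $W^{1,p}[a,b]$, for every interval $[a,b]$, if and only if $p=\infty$.\qed
\end{corollary}

\section{Open questions}
\noindent
Theorem \ref{main} leaves the following points undecided.
\begin{enumerate}
\item Does M\"untz's theorem hold on $\Gamma$ whenever the Lipschitz constant of $\varphi$ on $[a,b-d]$ is $o(\log^{1/2}(1/d))$?
\item Suppose that $\varphi$ is absolutely continuous, and that $\exp(|\varphi'|^s)$ is integrable for some $s>2$. Does M\"untz's theorem hold on its graph?
\item Is there a geometric description of all the graphs on which M\"untz's theorem holds?
\end{enumerate}

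\end{document}
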